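\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Fl}{{\mathbb F}\ell}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bw}{{\mathbf w}}

\begin{document}

\title[Structure constants independent of the Lie type]
{Schubert Structure Constants that do not Depend on the Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{center}
\begin{minipage}[t]{4.9in}\footnotesize
{\sc R\'esum\'e.}
Dans un domaine stable explicite, les vari\'et\'es de drapeaux de types
$B$, $C$ et $D$ ont les m\^emes constantes de structure, en cohomologie
comme en $K$-th\'eorie. C'est un analogue g\'eom\'etrique du
th\'eor\`eme de Newell et Littlewood.
\bigskip

{\sc Summary.}
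In an explicit stable range, the flag manifolds of types $B$, $C$, and $D$
have the same Schubert structure constants, both in cohomology and in
$K$-theory. This is a geometric analogue of the theorem of Newell and
Littlewood on tensor products. The common value is computed on a variety
built from type $A$ data, in which no bilinear form appears. Under a ballot
condition, the orthogonal intersection numbers increase weakly with the
ambient dimension until they reach this value. An example shows that our
bound for that dimension is sharp.
\end{minipage}
\end{center}

\section*{Introduction}

In 1995, Billey and Haiman~\cite{BH} extended the Schubert polynomials of
Lascoux and Sch\"utzenberger to the orthogonal and symplectic groups.
Their polynomials represent the classes of the Schubert varieties $X_w$ in
a manifold of isotropic flags. The classes $\cO_w$ of the structure sheaves
of these varieties form a basis for the Grothendieck ring, so there are
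integers $C^w_{u\,v}$ with
$$
\cO_u\cdot\cO_v\ =\ \sum_w C^w_{u\,v}\,\cO_w .
$$
When codimensions add, $C^w_{u\,v}$ is a structure constant of the
cohomology ring and counts the points in a triple intersection.

For the symmetric group, Bergeron and Sottile~\cite{BS} found identities
among the cohomological constants which any combinatorial rule would have
to explain. Such rules now exist. Spink and Tewari~\cite{ST} obtained a
nonnegative formula from Kostant's harmonic forms, Lam~\cite{Lam} gave a
counting rule, and Hodges and Yin~\cite{HY} placed the type $A$ constants
in $\#\mathrm P$.

Much less is known for isotropic flags, even about how the three types
compare. In cohomology, the constants of types $B$ and $C$ differ by
explicit powers of $2$~\cite{BH,BS2}. In $K$-theory this already fails for
the Grassmannians of maximal isotropic subspaces~\cite{BR,IN}. Types $B_n$
and $D_{n+1}$ share their maximal Grassmannian, but their flag manifolds
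have different dimensions. By contrast, the tensor product multiplicities
of the three types are known to agree once the rank is large relative to
the highest weights~\cite{Newell,Littlewood}.

We prove a statement of that kind for Schubert calculus.
Theorem~\ref{thm:main} treats any number of Schubert conditions, and
Theorem~\ref{thm:constants} gives the resulting identities among structure
constants. Theorem~\ref{thm:formula} computes the common value, and
Theorem~\ref{thm:monotone} describes the approach to it.

These results fall short of a Littlewood--Richardson rule for types $B$,
$C$, and $D$, which we do not obtain even in the stable range. They show
that, in this range, the three problems are a single problem.

The idea of replacing a Schubert variety by a flag of subspaces that cuts
it out step by step goes back to Kempf and Laksov~\cite{KL}. For isotropic
versions see~\cite{AF}. For background on $K$-theory we refer
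to~\cite{Brion}.

\section{Isotropic flags and signed permutations}\label{sec:flags}

Fix $n$. Throughout, $V$ is a complex vector space of dimension $N$ with a
nondegenerate bilinear form, of one of two kinds:
\begin{enumerate}
\item[I.] The form is alternating, $N\geq 2n$, $G=Sp(V)$, and $N':=N$.
\item[II.] The form is symmetric, $N\geq 2n+1$, $G=SO(V)$, and $N':=N-1$.
\end{enumerate}
Let $\F(V)$ be the manifold of isotropic flags
$x_1\subset\cdots\subset x_n$ with $\dim x_a=a$. It is homogeneous under
$G$, of dimension $n(N'-n)$. For $G=Sp_{2n}$, $SO_{2n+1}$, and
$SO_{2n+2}$, it is the complete flag manifold of type $C_n$, $B_n$, and
$D_{n+1}$, respectively.

Let $\cB_n$ be the group of signed permutations of $\pm1,\ldots,\pm n$. Its
simple reflections are the adjacent transpositions $t_1,\ldots,t_{n-1}$ and
the element $t_n$ negating $n$. Write $\ell$ for the length. For
$w\in\cB_n$, put
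$$
s(w):=\#\{a>0\mid w(a)<0\},\qquad
p(w):=\max\{0,-w(1),\ldots,-w(n)\}.
$$

Choose $\epsilon_{\pm1},\ldots,\epsilon_{\pm n}\in V$ with
$\langle\epsilon_i,\epsilon_j\rangle\neq0$ exactly when $i=-j$. Let $E$ be
the flag with ordered basis $\epsilon_{-1},\ldots,\epsilon_{-n}$, and let
$P\subset G$ be its stabiliser. Let $x^w$ be the flag with ordered basis
$\epsilon_{w(1)},\ldots,\epsilon_{w(n)}$. The {\em Schubert variety} $X_w$
is the closure of $X_w^\circ:=Px^w$.

In types $B_n$ and $C_n$ these are all of the Schubert varieties. In type
$D_{n+1}$ they are those indexed by the elements of the Weyl group that
send $n+1$ to $\pm(n+1)$, and we identify these elements with $\cB_n$. In
each of the three types, $X_{-w}$ is Poincar\'e dual to $X_w$. We will see
in \S\ref{sec:proofs} that
\begin{equation}\label{eq:codim}
\operatorname{codim}X_w\ =\ \ell(w)+(N'-2n)\,s(w).
\end{equation}

\section{Identities when sign changes add}\label{sec:identities}

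Call a list $\bw=(w_1,\ldots,w_k)$ in $\cB_n$ {\em complementary} if
$\sum_i s(w_i)=n$. By~\eqref{eq:codim}, the expected dimension of an
intersection of general translates of $X_{w_1},\ldots,X_{w_k}$ is then
$$
d(\bw)\ :=\ n^2-\sum_i\ell(w_i),
$$
whatever $V$ may be. Define
$$
I_V(\bw)\ :=\ \chi\bigl(\F(V),\ \cO_{w_1}\cdots\cO_{w_k}\bigr).
$$
When $d(\bw)=0$, this is the number of points in the intersection.

\begin{thm}[Independence of Type]\label{thm:main}
Let $\bw$ be complementary. Then $I_V(\bw)$ has the same value for all
spaces $V$, orthogonal or symplectic, with
$$
\dim V\ \geq\ p(w_1)+\cdots+p(w_k).
$$
\end{thm}

We write $I_\infty(\bw)$ for this value.

\begin{thm}[Stable Constants]\label{thm:constants}
Let $u,v,w\in\cB_n$, and suppose that $p(u)+p(v)\leq n$.
\begin{enumerate}
\item[({\em i})] If $s(w)<s(u)+s(v)$, then $C^w_{u\,v}=0$ in types $B_n$,
$C_n$, and $D_{n+1}$.
\item[({\em ii})] If $s(w)=s(u)+s(v)$, then $C^w_{u\,v}$ is the same in
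types $B_n$, $C_n$, and $D_{n+1}$.
\end{enumerate}
\end{thm}

There is no hypothesis on descents or patterns. The case $u,v,w\in\cS_n$
shows that the stable constants include all of the type $A$ constants. The
case $v\in\cS_n$ allows any $u$ and $w$ with $s(u)=s(w)$.

The hypothesis on $p$ cannot be dropped. Let $n=2$ and $u=v=t_2$. These
classes come from the maximal Grassmannian, which is ${\mathbb P}^3$ in
type $B_2$ and a quadric threefold in type $C_2$. Indexing by strict
partitions, whose number of parts is $s$, we have
$$
\cO_1\cdot\cO_1=\cO_2\quad\mbox{in type }B_2,\qquad
\cO_1\cdot\cO_1=2\,\cO_2-\cO_{21}\quad\mbox{in type }C_2.
$$
The two coefficients of $\cO_{21}$ differ, although sign changes add.

\section{The stable limit}\label{sec:limit}

We attach two type $A$ varieties to $w\in\cB_n$. Put $s=s(w)$ and $m=n-s$.
Let $a_1<\cdots<a_s$ be the positions in $\{1,\ldots,n\}$ where $w$ is
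negative, and let $b_1<\cdots<b_m$ be the others. Define complete flags
$F^w$ in $E_n$ and $H^w$ in $x^w_n$ by the ordered bases
\begin{align*}
F^w:&\quad \epsilon_{w(a_1)},\ldots,\epsilon_{w(a_s)},\
            \epsilon_{-w(b_m)},\ldots,\epsilon_{-w(b_1)},\\
H^w:&\quad \epsilon_{w(a_1)},\ldots,\epsilon_{w(a_s)},\
            \epsilon_{w(b_1)},\ldots,\epsilon_{w(b_m)}.
\end{align*}
Let $\Omega_w\subset\Fl(E_n)$ be the closure of the orbit of $F^w$ under
the Borel subgroup fixing $E$. Note that
\begin{equation}\label{eq:rows}
F_s\ \subset\ E_{p(w)}\qquad\mbox{for all }F\in\Omega_w .
\end{equation}
Let $\Delta_w\subset\Fl_n\times\Fl_n$ be the closure of the $GL_n$-orbit of
$(H^w,x^w)$. This is a condition on pairs of flags in any $n$-dimensional
space. Put $r_w:=\dim\Delta_w-\binom n2$. Neither $\Omega_w$ nor $\Delta_w$
depends upon $V$.

Now let $\bw$ be complementary, with $s_i=s(w_i)$ and $m_i=n-s_i$. On
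$\Omega:=\prod_i\Omega_{w_i}$ we have tautological flags $F^i$, bundles
$K_i:=F^i_{s_i}$, and the rank $n$ bundle $A:=K_1\oplus\cdots\oplus K_k$.
Let $T\to\Omega$ parametrise complete flags $x,H^1,\ldots,H^k$ in $A$ such
that, for every $i$,
$$
H^i_t=F^i_t\ \mbox{ for }t\leq s_i\qquad\mbox{and}\qquad
(H^i,x)\in\Delta_{w_i}.
$$
On $T$, define
$$
\cE_0:=\bigoplus_{i<j}K_i\otimes K_j,\qquad
\cE_{i,r}:=\bigl(H^i_{s_i+r}/H^i_{s_i+r-1}\bigr)\otimes
           \bigl(F^i_{n-r}/K_i\bigr)
$$
for $1\leq r<m_i$, and let $\cE$ be the direct sum of all these bundles.

\begin{thm}\label{thm:formula}
If $\bw$ is complementary and $\dim V\geq\sum_ip(w_i)$, then
$$
I_V(\bw)\ =\ \sum_j(-1)^j\,\chi\bigl(T,\ {\textstyle\bigwedge^j}\cE\bigr).
$$
When $d(\bw)=0$, this equals $\int_Tc_{\rm top}(\cE^*)$.
\end{thm}

The right side does not involve $V$, so this implies
Theorem~\ref{thm:main}.

Below the stable range we have an inequality. Say that $\bw$ is
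{\em ballot} if
$$
\sum_i\#\{b\mid 1\leq b\leq a,\ w_i(b)<0\}\ \leq\ a
\qquad\mbox{for }a=1,\ldots,n.
$$

\begin{thm}[Monotonicity]\label{thm:monotone}
Let $\bw$ be complementary with $d(\bw)=0$, and write $c_N$ for $I_V(\bw)$
when $V$ is orthogonal of dimension $N$.
\begin{enumerate}
\item[({\em i})] If $\bw$ is not ballot, then $I_\infty(\bw)=0$.
\item[({\em ii})] If $\bw$ is ballot, then
$c_{2n+1}\leq c_{2n+2}\leq\cdots\leq I_\infty(\bw)$.
\end{enumerate}
\end{thm}

For example, let $n=3$, and let $\bw$ consist of five copies of $t_1$, one
of $t_2$, and three of $t_3$. Here $\sum p(w_i)=9$. We claim that
$$
c_7=2,\qquad c_8=6,\qquad c_9=c_{10}=\cdots=8 .
$$
For $N=7$, the conditions $t_1$ leave two choices for $x_1$. Over each of
them the conditions $t_3$ are three planes in ${\mathbb P}^3$, and $t_2$
then determines $x_2$.

For $N=8$ we need $\int\omega_1^5\omega_2\omega_3^3\omega_4^3$ in type
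$D_4$, where the $\omega_i$ are the Schubert divisors. By the Weyl
dimension formula, this is $5!\,3!\,3!/4320=1$ times the coefficient of
$a^3cd$ in $(a+c)(a+d)(c+d)(a+c+d)^2$, which is $6$.

For $N\geq9$, the space $x_3$ is a sum of three orthogonal lines, one in
each of three independent $3$-planes. The six divisor conditions push
forward to the complete symmetric polynomial $h_3$ on $({\mathbb P}^2)^3$.
Thus $c_N$ is the coefficient of $y_1^2y_2^2y_3^2$ in
$$
(y_1+y_2)(y_1+y_3)(y_2+y_3)\,h_3(y_1,y_2,y_3),
$$
which is $8$. So the bound in Theorem~\ref{thm:main} is sharp.

\section{Geometric proofs}\label{sec:proofs}

We use two standard facts~\cite{Brion}. First, Schubert varieties are
Cohen--Macaulay with rational singularities. Second, let $f_i:Z_i\to G/P$
be morphisms from equidimensional projective Cohen--Macaulay varieties.
Then the fibre product $Y$ of general translates of the $Z_i$ is either
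empty or of the expected dimension, and
$\chi(\cO_Y)=\chi(\prod_if_{i*}[\cO_{Z_i}])$.

\begin{lem}\label{lem:general}
Let $1\leq p\leq n$, and let $U\subset V$ have dimension at most $N-p$.
Then a general isotropic $p$-plane meets $U$ trivially.
\end{lem}

\begin{proof}
We may assume $\dim U=N-p$. The subspaces of this dimension which meet
every isotropic $p$-plane nontrivially form a closed $G$-stable set. If it
were nonempty, it would contain a point fixed by a Borel subgroup of $P$.
The only such fixed subspace is $E_p^\perp$; in the orthogonal case this
uses $p<N/2$. But $E_p^\perp$ meets the span of
$\epsilon_1,\ldots,\epsilon_p$ trivially.
\end{proof}

\begin{lem}\label{lem:irreducible}
Let $\lambda_1\geq\cdots\geq\lambda_n\geq0$ with $\lambda_r\leq n-r$. Then
$$
\Lambda(\lambda)\ :=\
\{x\in\F(V)\mid x_r\perp E_{\lambda_r}\mbox{ for all }r\}
$$
is irreducible of codimension $\sum_r\lambda_r$.
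\end{lem}

\begin{proof}
Once the first $r-1$ conditions hold, the $r$th is the vanishing of a
section of $((x_r/x_{r-1})\otimes E_{\lambda_r})^*$. So every component has
codimension at most $\sum\lambda_r$.

We use induction on $n$. Project to the variety $Q$ of isotropic lines
$x_1\subset E_{\lambda_1}^\perp$. This is a projective space or a quadric
of rank at least $3$. Hence it is irreducible, of dimension
$N'-1-\lambda_1\geq n$. The fibre over $x_1$ is a variety $\Lambda(\mu)$
for the space $x_1^\perp/x_1$, where $\mu_{r-1}=\lambda_r-1$ if
$x_1\subset E_{\lambda_r}$, and $\mu_{r-1}=\lambda_r$ otherwise. The
preimage of $Q-{\mathbb P}(E_{\lambda_1})$ is therefore irreducible of the
asserted codimension.

Over ${\mathbb P}(E_j)-{\mathbb P}(E_{j-1})$, with $j\leq\lambda_1$, the
fibre dimension increases by $\#\{r\geq2\mid\lambda_r\geq j\}\leq n-j-1$.
Since $(j-1)+(n-j-1)<\dim Q$, these loci are too small to contain a
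component.
\end{proof}

Take $\lambda_r=n-r$, and call the resulting variety $\Lambda$. It is
irreducible and $P$-stable, so it is a Schubert variety.

The scheme defined by the successive sections above is $\Lambda$ with its
reduced structure. Indeed, it is a local complete intersection, so it
suffices to check that it is generically reduced. On the open set where
$x_n$ and $E_n$ pair perfectly, it is a fibre of the map
$x\mapsto(E_n\cap x_r^\perp)_r$ to $\Fl(E_n)$. This map is equivariant for
the Levi subgroup $GL(E_n)$, and hence is smooth.

Now let $w\in\cB_n$, with $s$ and $m$ as in \S\ref{sec:limit}. Define $Z_w$
to be the set of triples $(F,H,x)\in\Omega_w\times\F(V)\times\F(V)$ with
$$
H_t=F_t\ \ (t\leq s),\qquad H_{s+r}\perp F_{n-r}\ \ (1\leq r<m),\qquad
H_n=x_n,
$$
and $(H,x)\in\Delta_w$.

Put $K=F_s$. Then $Z_w$ is an iterated locally trivial fibration. Its base
is $\Omega_w$. The choices of $H$ form a copy of $\Lambda$ for flags of
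length $m$ in $K^\perp/K$. The choices of $x$ form a type $A$ Schubert
variety of dimension $r_w$. Thus $Z_w$ is irreducible and Cohen--Macaulay,
with rational singularities. The fibre $\Lambda$ has dimension
$m(N'-2s-m)-\binom m2$, so
\begin{equation}\label{eq:dimZ}
\dim Z_w\ =\ \dim\Omega_w+r_w+m(N'-n)-\binom n2+\binom s2 .
\end{equation}

\begin{lem}\label{lem:birational}
The projection $(F,H,x)\mapsto x$ maps $Z_w$ birationally onto $X_w$.
Consequently it pushes $[\cO_{Z_w}]$ forward to $\cO_w$.
\end{lem}

\begin{proof}
Let $Z^\circ\subset Z_w$ be the open set where $F$ and $(H,x)$ lie in the
dense orbits of $\Omega_w$ and $\Delta_w$, and where $H_n/K$ pairs
perfectly with $E_n/K$. It contains $(F^w,H^w,x^w)$. We show that it is a
single $P$-orbit.

Given a point of $Z^\circ$, first move $F$ to $F^w$. By Witt's theorem, an
isometry fixing $E_n$ pointwise carries $H_n$ to $H^w_n$. In the orthogonal
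case we may take it to have determinant $1$, because $N>2n$ provides a
non-isotropic vector orthogonal to $E_n+H^w_n$. Now $H=H^w$, since
$H_{s+r}=H_n\cap F_{n-r}^\perp$.

Next, $x$ lies in the orbit of $x^w$ under the Borel subgroup of $GL(H_n)$
fixing $H$. In the basis defining $H^w$, the block diagonal part of this
subgroup, with blocks of sizes $s$ and $m$, fixes $x^w$. So $x=(1+\nu)x^w$
for some $\nu\in\operatorname{Hom}(H_n/K,K)$. For $e\in E_n$ and
$\kappa\in K$, the map
$$
v\ \longmapsto\ v+\langle v,e\rangle\kappa\mp\langle v,\kappa\rangle e
$$
lies in $P$, where the sign is $-$ for a symmetric form and $+$ for an
alternating one. It fixes $F$ and $H$, and it acts on $H_n$ by
$v\mapsto v+\langle v,e\rangle\kappa$. As the pairing is perfect, products
of these maps give every $1+\nu$.

Hence $Z^\circ$ maps onto $X_w^\circ$. The map is injective, because on
this orbit we recover $F$ and $H$ from $x$ by
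$$
F_t=x_{a_t}\cap E_n,\qquad H_{s+r}=x_{b_r}+K,\qquad
F_{n-r}=E_n\cap H_{s+r}^\perp .
$$
The last statement holds because both varieties have rational
singularities.
\end{proof}

By~\eqref{eq:dimZ}, the codimension of $X_w$ is an affine function of $N'$
with slope $s$. It equals $\ell(w)$ when $N'=2n$. This
proves~\eqref{eq:codim}.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
We first study $T$. The variety of tuples $(x,H^1,\ldots,H^k)$ of flags in
$\C^n$ with all $(H^i,x)\in\Delta_{w_i}$ is irreducible and
Cohen--Macaulay, of dimension $\binom n2+\sum r_{w_i}$. Recording the first
$s_i$ steps of each $H^i$ maps it equivariantly to a product of partial
flag manifolds, of dimension $\sum(\binom n2-\binom{m_i}2)$. The tuples of
partial flags whose top spaces are independent form an open $GL_n$-orbit,
and $T$ is a bundle over $\Omega$ whose fibre is the fibre over this orbit.

Thus $T$ is empty, or else is Cohen--Macaulay of pure dimension
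$$
\sum_i(\dim\Omega_{w_i}+r_{w_i})-(k-1)\binom n2+\sum_i\binom{m_i}2 .
$$
The rank of $\cE$ is $\sum_{i<j}s_is_j+\sum_i\binom{m_i}2$. Since
$\sum m_i=(k-1)n$ and $\binom n2=\sum\binom{s_i}2+\sum_{i<j}s_is_j$,
formula~\eqref{eq:dimZ} gives
\begin{equation}\label{eq:expected}
\dim T-\operatorname{rank}\cE\ =\ \sum_i\dim Z_{w_i}-(k-1)\dim\F(V)
\ =\ d(\bw).
\end{equation}

Choose general isotropic flags $E^1,\ldots,E^k$, and let $Y$ be the fibre
product over $\F(V)$ of the corresponding translates of the $Z_{w_i}$. By
Lemma~\ref{lem:birational} and the facts recalled above, $Y$ is empty or of
pure dimension $d(\bw)$, and $I_V(\bw)=\chi(\cO_Y)$.

Since $\sum p(w_i)\leq N$, repeated use of Lemma~\ref{lem:general} shows
that the spaces $E^i_{p(w_i)}$ are linearly independent.
By~\eqref{eq:rows}, the map $A\to V$ is then the inclusion of a subbundle
over all of $\Omega$. On $Y$, each $K_i$ lies in $x_n$, so comparing ranks
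gives $x_n=A$. Hence $Y$ is the closed subscheme of $T$ on which
\begin{enumerate}
\item[1.] $A$ is isotropic, and
\item[2.] $H^i_{s_i+r}\perp F^i_{n-r}$ for all $i$ and $1\leq r<m_i$.
\end{enumerate}
Each $K_i$ is already isotropic. So, for either kind of form, condition 1
is the vanishing of a section of $\cE_0^*$. Where it holds, $K_i\perp A$.
Taking $r$ in increasing order, each instance of condition 2 is then the
vanishing of a section of $\cE_{i,r}^*$, defined on the preceding zero
scheme. By the remark following Lemma~\ref{lem:irreducible}, these
equations give the scheme structure of $Y$.

Start with $[\cO_T]$ and take Koszul homology for these sections in turn.
The result is a class on $Y$ whose image in the Grothendieck group of
coherent sheaves on $T$ is $\sum_j(-1)^j[\bigwedge^j\cE]$.
By~\eqref{eq:expected} and the Cohen--Macaulay property, local lifts of all
the equations form a regular sequence at each point of $Y$. So this class
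is $[\cO_Y]$. Taking Euler characteristics proves the first formula. When
$d(\bw)=0$, Riemann--Roch turns it into the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constants}]
Work in one of the three types, and write $y^\vee$ for the index dual to an
element $y$ of its Weyl group. Recall that $\chi(\cO_y\cO_{w^\vee})$ is $1$
if $y\leq w$ and $0$ otherwise~\cite{Brion}. M\"obius inversion in the
Bruhat order gives
\begin{equation}\label{eq:mobius}
C^w_{u\,v}\ =\ \sum_{y\leq w}(-1)^{\dim X_y-\dim X_w}\,
\chi(\cO_u\,\cO_v\,\cO_{y^\vee}).
\end{equation}
We determine which terms can be nonzero.

Let $E^1$, $E^2$, $E$ be general flags, and suppose that $x$ lies in
$X_u(E^1)\cap X_v(E^2)\cap X_{y^\vee}(E)$, where $y\leq w$. As
$p(u)+p(v)\leq n$, Lemma~\ref{lem:general} shows that $E_n^\perp$,
$E^1_{p(u)}$, and $E^2_{p(v)}$ are independent. The space $x_n$ meets the
last two in dimensions at least $s(u)$ and $s(v)$. So the pairing between
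$x_n$ and $E_n$ has rank at least $s(u)+s(v)$. On the other hand
$x\in X_{-w}$, so $\dim(x_n\cap E_n)\geq n-s(w)$, and the rank is at most
$s(w)$. This proves ({\em i}).

Suppose $s(w)=s(u)+s(v)$. Then $x$ lies in the open subset of $X_{-w}$
where the rank is exactly $s(w)$. On this subset,
$x_n\cap E_n^\perp=x_n\cap E_n$ has dimension $n-s(w)$. The subset is
$P$-stable and meets $X_{y^\vee}$, so it contains the dense cell of
$X_{y^\vee}$, and with it the coordinate flag of $y^\vee$. The condition on
$x_n\cap E_n^\perp$ forces $y\in\cB_n$ (also in type $D_{n+1}$) and
$s(y)=s(w)$.

We may therefore restrict~\eqref{eq:mobius} to such $y$. The list
$(u,v,-y)$ is complementary, and its values of $p$ sum to at most $2n$. By
Theorem~\ref{thm:main}, the Euler characteristic is the same in the three
types. The sign is $(-1)^{\ell(w)-\ell(y)}$, by~\eqref{eq:codim}. Finally,
whether $y\leq w$ does not depend upon the type: apply
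Theorem~\ref{thm:main} to the list $(y,-w)$. This proves ({\em ii}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monotone}]
At a point of $T$, the space $x_a$ meets $K_i$ in dimension at least
$\#\{b\leq a\mid w_i(b)<0\}$, and the $K_i$ are independent. So $T$ is
empty unless $\bw$ is ballot, which proves ({\em i}).

Suppose $\bw$ is ballot and $V$ is orthogonal. The variety of tuples
$(x,E^1,\ldots,E^k)$ with $x\in X^\circ_{w_i}(E^i)$ for all $i$ is
irreducible. It has the same dimension as $\F(V)^k$, since $d(\bw)=0$. Put
$K_i=x_n\cap E^i_n$.

We claim that $x_n=\bigoplus K_i$ on a nonempty open subset. Indeed, acting
on each $E^i$ separately by the stabiliser of $x$, we can arrange that
$K_i$ is spanned by general vectors, one from each $x_a$ with $w_i(a)<0$.
The ballot condition makes these $n$ vectors independent. The complement of
this open subset cannot dominate $\F(V)^k$. So, for general flags, all
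$c_N$ solutions satisfy $x_n=\bigoplus K_i$. By Kleiman's
theorem~\cite{Kleiman}, they are transverse intersection points of the
orbits $X^\circ_{w_i}(E^i)$.

Let $V^+=V\oplus\C z$ be an orthogonal sum with $\langle z,z\rangle=1$, and
keep the same flags. At a solution $x$,
$$
T_x\F(V^+)\ =\ T_x\F(V)\oplus x_n^* .
$$
For $e\in E^i_n$, the endomorphism
$v\mapsto\langle v,e\rangle z-\langle v,z\rangle e$ lies in the Lie algebra
of the stabiliser of $E^i$. The tangent vectors that these induce at $x$
fill the annihilator of $K_i$ in $x_n^*$. By~\eqref{eq:dimZ}, passing from
$V$ to $V^+$ increases the dimension of $X_{w_i}$ by $n-s_i$. So its
tangent space gains exactly this annihilator.

The annihilators meet trivially, because the $K_i$ span $x_n$. Each of the
$c_N$ solutions is thus an isolated transverse intersection point in
$\F(V^+)$, and so persists when the flags are moved to general position in
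$V^+$. Hence $c_N\leq c_{N+1}$. By Theorem~\ref{thm:main}, the sequence is
eventually equal to $I_\infty(\bw)$.
\end{proof}

\end{document}
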